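\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\E}{{\cal E}}
\newcommand\sect[1]{\emph{#1}---}
\begin{document}

\title{Kaon Condensation Before Scale Restoration\\ in Dense Half-Skyrmion Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the three-flavor Skyrme model with a soft dilaton, kaons have been
predicted to condense at the density $n_c$ where the dilaton condensate
vanishes. That prediction averages over the crystal, omits the Skyrme
term from the kaon dynamics and ignores back-reaction. We treat the
classical theory without these approximations. The averaged antikaon
mass turns out to be a strict upper bound on the true one. A locally
neutral crystal with strangeness $-1$ per baryon has lower energy than
the two-flavor crystal, and than any uniform kaon condensate built on
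it, above an explicit density $n_s<n_c$. This holds for any kaon mass
and any non-negative dilaton potential. We also prove a sharp
topological bound on the $SU(N)$ Skyrme term. For the usual parameters
it fixes the three-flavor ground-state energy within $15\%$, and puts
it at least $21\%$ below the two-flavor one, at every density.
\end{abstract}
\maketitle

\sect{I. The Problem and Results}
A compressed skyrmion crystal turns into a crystal of
half-skyrmions~\cite{crystal}. With a soft dilaton $\chi$ included,
there is also a density $n_c$ beyond which $\chi$
vanishes~\cite{LPRV}. Park, Kim and Rho~\cite{PKR} placed kaons in this
medium following Callan and Klebanov~\cite{CK}. Their space-averaged
antikaon mass $m_{\rm av}$ falls steeply in the half-skyrmion phase and
reaches zero at $n_c$, which they identified with the onset of kaon
condensation in symmetric matter. Later work has kept this
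identification~\cite{Rho17}. Adam et al.~\cite{Adam}, working without a
dilaton, included the quartic and sextic terms and beta equilibrium.
Their condensate is still spatially uniform and does not act back on
the crystal.

There are hints that dense matter prefers fields of another kind, built
on the $SO(3)$ subgroup used for the H dibaryon~\cite{Bal}. Sakai and
Suganuma~\cite{SS} found this for two baryons on a small hypersphere in
the chiral limit, but cautioned that the kaon mass might reverse the
ordering. Ay\'on-Beato et al.~\cite{Canfora} found it by comparing
particular solutions in a finite box. Here we ask what happens in
infinite matter, with massive kaons, when all configurations are allowed
to compete. We use the Lagrangian of~\cite{PKR} at leading order in
$N_c$ and obtain three results, illustrated in Table~\ref{tab}.

First, the antikaon mass of the unaveraged fluctuation problem obeys
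\begin{equation}
m_K^*\le\min(m_+,m_-)<m_{\rm av}
\label{R1}
\end{equation}
in any crystal with $\chi>0$, with $m_\pm$ given by Eq.~(\ref{mpm}). In
the half-skyrmion phase every level at rest is exactly parity doubled.

Second, strangeness does not wait for this mass to vanish. Let $V_0$ be
the energy density of the $\chi=0$ vacuum, $e$ the Skyrme parameter, and
\begin{equation}
A_0=\frac{3(2\pi^2)^{4/3}}{2e^2},\qquad \eta=1-4^{-1/3}\simeq0.37 .
\end{equation}
A crystal with equal $u$, $d$ and $s$ densities lies below the
two-flavor crystal whenever
\begin{equation}
n>n_s\equiv n_c\left(1+\eta A_0n_c^{4/3}/V_0\right)^{-3/4}.
\label{R2}
\end{equation}
In this range it also lies below all condensates of the form used
in~\cite{PKR,Adam}.

Third, let $\varepsilon_N(n)$ be the infimum of the mean energy density
over all periodic $N$-flavor fields of mean baryon density $n$, mixed
phases included. Under condition~(\ref{cond}), which the usual
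parameters satisfy, we have at every density
\begin{equation}
h(n;4^{-1/3}A_0)\le\varepsilon_3(n)\le h(n;4^{-1/3}A),
\label{R3}
\end{equation}
\begin{equation}
h(n;a)=\min_{0<\phi\le1}\left(a\,\phi^{-1/3}n^{4/3}+V_0\,\phi\right).
\label{h}
\end{equation}
The same holds for $\varepsilon_2$ without the factors $4^{-1/3}$. We
show analytically that the constant $A$ is at most $1.55A_0$, which
implies $\varepsilon_3<\varepsilon_2$. Published crystal data improve
this to $A\le1.15A_0$ and $\varepsilon_3\le0.79\,\varepsilon_2$.

\begin{table}
\caption{The bounds evaluated for $f=93$ MeV and $\sqrt2ef=780$ MeV,
with $n_0=0.16$ fm$^{-3}$. The densities $n_c$ are those
of~\cite{PKR}. That paper does not specify the dilaton potential, so we
take Eq.~(\ref{V}) and $f_\chi=240$ MeV from~\cite{LPRV}. The upper ends
of the last two rows use $A\le1.15A_0$. Energies are in MeV.}
\label{tab}
\begin{ruledtabular}
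\begin{tabular}{lcc}
dilaton mass $m_\chi$ & 600 & 720\\ \hline
$n_c/n_0$ & 2.3 & 4.0\\
$n_s/n_0$ (rounded up) & 1.94 & 3.15\\
energy gain per baryon at $n_c$ & $\ge119$ & $\ge143$\\
lowest $E/B$, two flavors & 616--685 & 675--751\\
lowest $E/B$, three flavors & 436--485 & 477--531
\end{tabular}
\end{ruledtabular}
\end{table}

\sect{II. The Lagrangian}
Put $L_\mu=U^\dagger\partial_\mu U$ with $U\in SU(3)$, and
$\kappa=\chi/f_\chi\ge0$. The model consists of the Wess-Zumino term and
\begin{eqnarray}
{\cal L}&=&-\frac{f^2\kappa^2}{4}\Tr L_\mu L^\mu
+\frac{1}{32e^2}\Tr[L_\mu,L_\nu]^2\nonumber\\
&&-\kappa^3\E_m+\frac{f_\chi^2}{2}\partial_\mu\kappa\,\partial^\mu\kappa
-V(\kappa),
\label{L}
\end{eqnarray}
where $\E_m=f^2m_K^2(1-{\rm Re}\,U_{33})\ge0$. Pions are massless. Unless
stated otherwise we assume only that $V$ is continuous and non-negative,
with $V(1)=0$ and $V(0)=V_0>0$. The standard choice is
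\begin{equation}
V=V_0(1-\kappa^4+4\kappa^4\ln\kappa),\quad V_0=m_\chi^2f_\chi^2/16 .
\label{V}
\end{equation}

For anti-Hermitian matrices write $(X,Y)=-\frac12\Tr XY$ and
$|X|^2=(X,X)$. Define $F_1=-\frac12[L_2,L_3]$ and cyclically. The static
energy density is
\begin{equation}
\E=\kappa^2\E_2+\E_4+\kappa^3\E_m+\tfrac12f_\chi^2(\nabla\kappa)^2+V,
\label{E}
\end{equation}
\begin{equation}
\E_2=\frac{f^2}{2}\sum_i|L_i|^2,\qquad
\E_4=\frac{1}{2e^2}\sum_i|F_i|^2 .
\end{equation}
Time derivatives add non-negative terms, and the Wess-Zumino term adds
nothing. The baryon density is
\begin{equation}
b=\frac{\epsilon^{ijk}}{24\pi^2}\Tr L_iL_jL_k=\frac{(L_1,F_1)}{2\pi^2},
\end{equation}
and $(L_2,F_2)$ and $(L_3,F_3)$ equal $(L_1,F_1)$. The Schwarz inequality
then gives Faddeev's bound~\cite{Faddeev} in the form
\begin{equation}
2\sqrt{\E_2\E_4}\ge M_0|b|,\qquad M_0=6\pi^2f/e .
\label{Fad}
\end{equation}
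All fields below are smooth and periodic. We write $\la\cdots\ra$ for
the cell average, so $n=\la b\ra>0$. A two-flavor field is
$U_0={\rm diag}(u,1)$ with $u=\sigma+i\vec\tau\cdot\vec\pi$.

\sect{III. Effective Kaon Mass}
Let $(u,\kappa)$ solve the static field equations with $\kappa>0$, and
set
\begin{equation}
U=U_0\exp X,\qquad
X=\frac{i\sqrt2}{f}\begin{pmatrix}0&K\\K^\dagger&0\end{pmatrix}.
\end{equation}
By hypercharge conservation the action has no term linear in $K$, and
$K$ mixes with no other field at second order. Since $L_i^2=-|L_i|^2$ on
the doublet, $|[\dot X,L_i]|=|\dot X||L_i|$. The quadratic Lagrangian is
therefore
\begin{eqnarray}
{\cal L}_K&=&w\,\dot K^\dagger\dot K
+\frac{iN_cb}{4f^2}(K^\dagger\dot K-\dot K^\dagger K)\nonumber\\
&&-K^\dagger(H+m_K^2\kappa^3)K,\\
w&=&\kappa^2+\sum_i|L_i|^2/(4e^2f^2).
\end{eqnarray}
The second term is the Wess-Zumino coupling of~\cite{CK}, with the
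convention that positive frequencies describe antikaons. The operator
$H$ is the Hessian of $\kappa^2\E_2+\E_4$. Its two-derivative part
consists of $\kappa^2|\nabla K|^2$, a sum of squares, and a multiple of
$([L_i,L_j],[\partial_iX,\partial_jX])$. By antisymmetry in $i,j$ the
last becomes first order after partial integration. Hence $H$ is
elliptic and bounded below.

Modes at rest are the cell-periodic null vectors of
\begin{equation}
{\cal K}(\omega)=H+m_K^2\kappa^3-\frac{N_cb}{2f^2}\,\omega-w\,\omega^2 .
\end{equation}
Its lowest eigenvalue $\Lambda(\omega)$ is continuous, and $m_K^*$ is the
first positive zero of $\Lambda$. If $\Lambda(0)\le0$ the crystal is
already marginal or unstable, and we set $m_K^*=0$.

Two exact facts replace the averaging. The derivative terms are
invariant under constant right and left rotations of $U$, and the
background is stationary. So $H$ annihilates $K=c$ and $K=u^\dagger c$
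for any constant doublet $c$. Moreover,
\begin{equation}
\la b\,\sigma\ra=0 .
\label{bs}
\end{equation}
Indeed, $b\,\sigma\,d^3x$ is the pull-back of a three-form on $S^3$ which
has zero integral and is therefore exact.

Take $K_\pm=(1\pm u^\dagger)c$ with $c^\dagger c=1/2$, so that
$K_\pm^\dagger K_\pm=1\pm\sigma$. Then
$\la K_\pm^\dagger{\cal K}K_\pm\ra
=\gamma_\pm-2\beta\omega-\alpha_\pm\omega^2$, where $\beta=N_cn/4f^2$ and
\begin{equation}
\alpha_\pm=\la w(1\pm\sigma)\ra,\quad
\gamma_\pm=m_K^2\la\kappa^3(1\pm\sigma)\ra .
\end{equation}
This expectation value vanishes at
\begin{equation}
m_\pm=\frac{\sqrt{\beta^2+\alpha_\pm\gamma_\pm}-\beta}{\alpha_\pm}.
\label{mpm}
\end{equation}
Thus $\Lambda(m_\pm)\le0$ and $m_K^*\le m_\pm$. By (\ref{bs}), the mass
$m_{\rm av}$ of~\cite{PKR} is $m_+$ with $w$ replaced by $\kappa^2$. The
replacement strictly lowers $\alpha_+$ and so raises the root. This
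proves (\ref{R1}).

The mode $K_-$, absent from~\cite{PKR,Adam}, is the crystal version of
the rigid oscillator of Kaplan and Klebanov~\cite{KK}. Note also that
$\beta$ is exactly linear in $n$. The Wess-Zumino coefficient is thus
insensitive to the half-skyrmion transition.

Now consider the half-skyrmion crystal with cubic period $\ell$. It has
$u(-\vec x)=u^\dagger(\vec x)$ and $u(\vec x+\vec a)=-u(\vec x)$ for
$\vec a=(\ell/2)(1,1,1)$, and $\kappa$ is invariant under both
operations. Parity, $U(\vec x)\to U^\dagger(-\vec x)$, acts as
$(PK)(\vec x)=-u^\dagger(\vec x)K(-\vec x)$ and commutes with ${\cal K}$.
So does the shift $(TK)(\vec x)=K(\vec x+\vec a)$, because ${\cal K}$
involves only $L_i$ and $\kappa$. But $TP=-PT$. Every level at rest
therefore contains both parities, for any $m_K$. A similar degeneracy was
found for heavy-light mesons in~\cite{Suenaga}.

\sect{IV. Strange Skyrmion Crystal}
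At $\kappa=0$ the mass term disappears and $m_\pm=0$. The modes $K_\pm$
then merely rotate the crystal and gain no energy. More generally,
consider
\begin{equation}
U=g_L(t)\,{\rm diag}(u\,{\rm e}^{i\varphi},{\rm e}^{-2i\varphi})\,
g_R^\dagger(t)
\label{uniform}
\end{equation}
with $g_{L,R}\in SU(3)$ and any $\varphi(\vec x,t)$. This form covers
kaon-free fields, isorotating crystals, and the uniform condensates
of~\cite{PKR,Adam} at any amplitude. It has the same $b$ and $\E_4$ as
$u$, while $\E_2$, $\E_m$ and the kinetic energy can only be larger. Its
energy is never below that of $(u,\kappa)$.

To gain energy we use the $SO(3)$ embedding~\cite{Bal,Canfora},
$R_{ab}(u)=\frac12\Tr(\tau_au\tau_bu^\dagger)$. Given any two-flavor
configuration, define its \emph{lift} by
\begin{equation}
\tilde U(\vec x)=R\big(u(\vec x/s)\big),\quad
\tilde\kappa(\vec x)=\kappa(\vec x/s),\quad s=4^{1/3}.
\label{lift}
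\end{equation}
On the currents, $R$ replaces $i\tau_a$ by $2iJ_a$, where $J_a$ are the
spin-one matrices. This preserves commutators and multiplies $(X,Y)$ by
$4$. It therefore multiplies $b$, $\E_2$ and $\E_4$ by $4=s^3$. Including
the dilation, we have at corresponding points
\begin{equation}
\tilde b=b,\qquad \tilde\E_4=\E_4/s,\qquad \tilde\E_2=s\,\E_2 .
\label{scale}
\end{equation}
At fixed baryon density the lift saves the fraction $\eta$ of the Skyrme
energy. It costs energy only through $\kappa^2\E_2$ and $\kappa^3\E_m$,
and both costs vanish at $\kappa=0$.

The flavor content follows from the anomalous vector
current~\cite{Witten83}. For a static field, the density of the quark
charge with flavor matrix $Q$ is
\begin{equation}
n_Q=\frac{N_c}{48\pi^2}\Tr Q\,(W+UWU^\dagger),\quad
W=\epsilon^{ijk}L_iL_jL_k .
\end{equation}
For a lift, $W\propto\epsilon^{abc}J_aJ_bJ_c=i\vec J^{\,2}$ is a multiple
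of the unit matrix. With $N_c=3$ this gives
\begin{equation}
n_u=n_d=n_{\rm strange}=b
\label{flavor}
\end{equation}
at each point. The lifted crystal is locally neutral and has strangeness
$-1$ per baryon.

Let $A$ be the infimum of the dilation-invariant ratio
$\la\E_4\ra/n^{4/3}$ over two-flavor fields. To bound it analytically,
pack balls of radius $r_0$ on an fcc lattice, so that
$n^{-1}=4\sqrt2\,r_0^3$. Put $u=1$ between the balls and a hedgehog with
$\sigma=2(r/r_0)^{3/2}-1$ in each. The Skyrme energy of one ball is
\begin{equation}
\frac{2\pi}{e^2}\int_0^{r_0}\!dr
\left[2\sigma'^2+\frac{(1-\sigma^2)^2}{r^2}\right]
=\frac{2\pi}{e^2r_0}\,\frac{387}{35}.
\end{equation}
Smoothing the profile at its two ends changes this arbitrarily little.
Hence
\begin{equation}
\frac{A}{A_0}\le\frac{4\pi}{3}\,\frac{387}{35}\,
\frac{(4\sqrt2)^{1/3}}{(2\pi^2)^{4/3}}<1.55<4^{1/3}.
\label{Aan}
\end{equation}
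A better trial field is the equilibrium half-skyrmion crystal of the
model with $\kappa\equiv1$. Numerically it has $E/B=1.038M_0$, with four
baryons in a cube of side $\ell\simeq4.7/ef$~\cite{crystal};
Ref.~\cite{HLS} finds $4.61/ef$. Stationarity under dilations puts half of
this energy in $\E_4$, so
\begin{equation}
A/A_0\le1.038\,ef\ell/(8\pi^2)^{1/3}<1.15 .
\label{Anum}
\end{equation}

\sect{V. Topological Bound}
Could some other $SU(3)$ field do much better than the lift? The answer
is no, because every $SU(N)$ field satisfies, at each point,
\begin{equation}
\E_4\ge I_N^{-1/3}A_0|b|^{4/3},\qquad I_N=\frac{N(N^2-1)}{6}.
\label{top}
\end{equation}
Here $I_2=1$ and $I_3=4$. The case $N=2$ is known~\cite{bounds}. As a
statement about three matrices, (\ref{top}) says that the irreducible
fuzzy sphere is the absolute minimum of the Yang-Mills-Chern-Simons
matrix model, as is commonly stated in that literature~\cite{fuzzy}.
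Local minima of a mass-deformed version are classified in~\cite{Phan}.
We give a direct proof.

Write $L_j=iX_j$, $Z=(X_2+iX_3)/2$ and $t=(L_1,F_1)$. Then
\begin{equation}
F_1=i[Z,Z^\dagger],\qquad F_3-iF_2=[X_1,Z].
\end{equation}
Choose a basis in which $X_1$ is diagonal with entries
$x_1\ge\dots\ge x_N$, and let $\delta_m=x_m-x_{m+1}$. Let $d_k$ be the
diagonal entries of $[Z,Z^\dagger]$, so that $\sum d_k=0$ and
$\sum d_k^2\le2|F_1|^2$. Their partial sums are
\begin{equation}
\Phi_m=\sum_{k\le m}d_k=\sum_{k\le m<l}\left(|Z_{kl}|^2-|Z_{lk}|^2\right).
\end{equation}
Summation by parts gives
$2t=\sum_kx_kd_k=\sum_{m<N}\delta_m\Phi_m$. For $k<l$ we have
$(x_k-x_l)^2\ge\sum_{k\le m<l}\delta_m^2$, since all $\delta_m\ge0$.
Therefore
\begin{eqnarray}
2(|F_2|^2+|F_3|^2)&=&\sum_{k,l}(x_k-x_l)^2|Z_{kl}|^2\nonumber\\
&\ge&\sum_m\delta_m^2|\Phi_m| ,
\end{eqnarray}
and by the Schwarz inequality
\begin{equation}
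2t^2\le(|F_2|^2+|F_3|^2)\sum_m|\Phi_m| .
\label{step}
\end{equation}
Next choose real $v_k$ with zero sum and steps $v_m-v_{m+1}=\pm1$, each
step having the sign of $\Phi_m$. Then $\sum|\Phi_m|=\sum v_kd_k$, and
\begin{equation}
\sum_kv_k^2=\sum_{k<l}\frac{(v_k-v_l)^2}{N}
\le\sum_{k<l}\frac{(k-l)^2}{N}=\frac{I_N}{2}.
\end{equation}
So $\sum|\Phi_m|\le\sqrt{I_N}\,|F_1|$. With $S=\sum_i|F_i|^2$,
Eq.~(\ref{step}) becomes
\begin{equation}
2t^2\le\sqrt{I_N}\,|F_1|\,(S-|F_1|^2)\le2\sqrt{I_N}\,(S/3)^{3/2}.
\end{equation}
Since $t=2\pi^2b$ and $S=2e^2\E_4$, this is (\ref{top}).

The constant cannot be improved. If $L_j=2i\lambda J_j$ with $J_j$ of
spin $(N-1)/2$, then $t=I_N\lambda^3$ and $S=3I_N\lambda^4$, which gives
equality.

\sect{VI. Kaon Condensation and Compact-Star Matter}
We first derive the threshold (\ref{R2}). Let ${\cal C}$ be any family of
two-flavor configurations closed under dilations and under the
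replacement $\kappa\to0$. Examples are the fcc crystals
of~\cite{LPRV,PKR}, with arbitrary dilaton profile, and the family of all
periodic fields. Let $\varepsilon_{\cal C}(n)$ and $A_{\cal C}$ be the
infima in ${\cal C}$ of $\la\E\ra$ at density $n$ and of
$\la\E_4\ra/n^{4/3}$. By (\ref{top}) and convexity, $A_{\cal C}\ge A_0$.
The only property of $n_c$ we use is that the $\kappa=0$ branch is lowest
there:
\begin{equation}
\varepsilon_{\cal C}(n_c)=A_{\cal C}n_c^{4/3}+V_0 .
\label{nc}
\end{equation}

For each configuration in ${\cal C}$, the difference
$\la\E\ra-A_{\cal C}n^{4/3}$ is the sum of three non-negative terms,
\[
\la\E_4\ra-A_{\cal C}n^{4/3},\quad
\la\kappa^2\E_2+\tfrac12f_\chi^2(\nabla\kappa)^2\ra,\quad \la V\ra .
\]
Under dilations they scale as $n^{4/3}$, $n^{2/3}$ and $n^0$. Taking the
infimum, we see that
$\Delta(n)=\varepsilon_{\cal C}(n)-A_{\cal C}n^{4/3}$ is non-decreasing
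and $\Delta(n)/n^{4/3}$ is non-increasing. Since $\Delta(n_c)=V_0$,
\begin{equation}
\Delta(n)\ge V_0\min\{1,(n/n_c)^{4/3}\}.
\end{equation}
By (\ref{scale}), the lifts of the $\kappa=0$ members of ${\cal C}$ have
energies with infimum $\tilde\varepsilon=A_{\cal C}n^{4/3}/s+V_0$. Thus
\begin{equation}
\varepsilon_{\cal C}-\tilde\varepsilon\ge
\eta A_0n^{4/3}-V_0\max\{0,1-(n/n_c)^{4/3}\}.
\label{gain}
\end{equation}
The right side is positive precisely when (\ref{R2}) holds. The kaon mass
has not entered. For $n\ge n_c$ the gain per baryon is at least
$90\,(n/n_0)^{1/3}$ MeV with the parameters of Table~\ref{tab}.

The numbers depend only mildly on our choice of $V$. Using the dilated
crystal of Eq.~(\ref{Anum}), with $\kappa\equiv1$, as a trial field in
(\ref{nc}) gives
\[
V_0\le0.519M_0n_c(z+1/z)-A_0n_c^{4/3},\quad z^3=n_c\ell^3/4 .
\]
So $n_c=2.3\,(4.0)\,n_0$ implies $n_s\le2.1\,(3.4)\,n_0$ for any
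potential.

Charge neutrality and beta equilibrium cannot reverse the ordering. By
(\ref{flavor}) the lifted crystal needs no leptons. A state
(\ref{uniform}) built on ${\cal C}$ has energy at least
$\varepsilon_{\cal C}$, and leptons only add to it. Above $n_s$, no such
state is the ground state of compact-star matter in this model.

We turn to the equation of state (\ref{R3}). For $a>0$ define
\begin{eqnarray}
p_a(\mu)&=&\max_b\,(\mu b-a|b|^{4/3})=\frac{27\mu^4}{256a^3},\\
\mu_a&=&4(a/3)^{3/4}V_0^{1/4},
\end{eqnarray}
so that $p_a(\mu_a)=V_0$. The function $h(n;a)$ equals $\mu_an$ for
$n\le(3V_0/a)^{3/4}$ and $an^{4/3}+V_0$ beyond. Equivalently,
\begin{equation}
h(n;a)=\max_{\mu\ge\mu_a}\,[\mu n-p_a(\mu)+V_0].
\label{Leg}
\end{equation}
We assume that there is a constant $c_V$ with
\begin{equation}
V(\kappa)\ge V_0(1-c_V\kappa^2),\qquad c_V\,\mu_{A_0}^2\le M_0^2 .
\label{cond}
\end{equation}
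For (\ref{V}) one may take
$c_V=\max\kappa^2(1-4\ln\kappa)=2\exp(-\frac12)$. With $M_0=929$ MeV the
condition is $\mu_{A_0}\le843$ MeV. The two columns of Table~\ref{tab}
have $\mu_{A_0}\simeq617$ and $676$ MeV.

For the lower bound, set $a=I_N^{-1/3}A_0$ and take $\mu\ge\mu_a$. As
in~\cite{bounds} we share $\E_4$ between two inequalities, here with a
weight that depends on position through $y=\min(1,\kappa M_0/\mu)$.
Equations (\ref{Fad}) and (\ref{top}) give
\begin{eqnarray}
\kappa^2\E_2+y^2\E_4&\ge&\kappa yM_0|b|\ \ge\ y^2\mu b,\\
(1-y^2)\E_4&\ge&(1-y^2)(\mu b-p_a).
\end{eqnarray}
Adding these, we obtain $\E\ge\mu b-p_a+(y^2p_a+V)$.

The bracket is at least $V_0$. Where $y=1$ this follows from
$p_a\ge V_0$. Where $y<1$, the growth of $p_a/\mu^2$ with $\mu$, together
with $\mu_a\le\mu_{A_0}$ and (\ref{cond}), gives
\begin{equation}
y^2p_a\ge\kappa^2M_0^2V_0/\mu_a^2\ge c_V\kappa^2V_0\ge V_0-V .
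\end{equation}
Averaging and using (\ref{Leg}) yields $\varepsilon_N\ge h(n;a)$.

For the upper bound, take a two-flavor crystal with $\kappa=0$, density
$n/\phi$, and quartic coefficient arbitrarily close to $A$. If $\phi=1$
this is the trial field. If $\phi<1$, cut out a slab $M$ cells thick. On
each face $u$ is a map from a two-torus to $S^3$, which is homotopic to a
constant. We can therefore attach layers of fixed thickness in which
$(u,\kappa)$ goes smoothly to $(1,1)$. Their energy and baryon number are
independent of $M$. Repeat the slab periodically, with vacuum gaps chosen
to give mean density $n$. As $M\to\infty$, the mean energy density tends
to the expression minimized in (\ref{h}), with $a$ arbitrarily close to
$A$. For the lift of this configuration $a$ is divided by $s$, and the
mass term acts only in the attached layers. This completes the proof of
(\ref{R3}) and of its two-flavor analog.

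Replacing $\phi$ by $\theta^{3/4}\phi$ in (\ref{h}) shows that
$h(n;\theta a)\le\theta^{3/4}h(n;a)$ for $\theta\le1$. Hence, at every
density,
\begin{equation}
\frac{\varepsilon_3(n)}{\varepsilon_2(n)}
\le\frac{1}{\sqrt2}\left(\frac{A}{A_0}\right)^{3/4}.
\label{ratio}
\end{equation}
The right side is below $1$ by (\ref{Aan}) and below $0.79$ by
(\ref{Anum}). The two sides of (\ref{R3}) differ by at most the factor
$A/A_0$. Note that (\ref{R2}) concerns a strange crystal filling all of
space, whereas (\ref{ratio}) uses its coexistence with the vacuum at low
density.

The function $h$ is the equation of state of a bag model with bag
constant $V_0$. With the usual parameters, the Lagrangian (\ref{L}) thus
has self-bound strange matter of the Bodmer-Witten type~\cite{BW}, and
the crystals used in~\cite{PKR} are at best metastable. The binding in
Table~\ref{tab} is far too strong to be realistic, so it is best read as
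a constraint on the model. The upper bound in (\ref{R3}) does not need
(\ref{cond}). With (\ref{Anum}) it shows that keeping the classical
energy of strange matter above 930 MeV per baryon, at the same $e$,
requires $V_0^{1/4}>360$ MeV. The usual values are 190--208 MeV.

\sect{VII. Conclusion}
In the dilaton-Skyrme model the vanishing of the kaon mass does not mark
the onset of strangeness. A finite rearrangement of the crystal into
three flavors becomes favorable strictly earlier. It saves $37\%$ of the
Skyrme energy, and the sharp bound (\ref{top}) leaves room for only a
limited further gain.

We have not shown that the lifted crystal is the exact minimizer, and
$n_s$ is an upper bound on the threshold. The results hold at leading
order in $N_c$, for the commutator form of the quartic term, and without
explicit vector mesons. A sextic term, or any term depending only on $b$
and $\kappa$, is unchanged by the lift, so the gain at $\kappa=0$ survives
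its inclusion. The low threshold does rely on the dilaton, which removes
the cost of the two-derivative and mass terms. Whether it persists when
vector mesons keep $\chi$ from vanishing remains open.

\end{document}
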